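\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\sgn{\operatorname{sgn}}
\def\wt{\operatorname{wt}}
\def\id{\operatorname{id}}
\def\ev{{\mathrm{ev}}}
\def\bi{{\boldsymbol i}}
\def\bj{{\boldsymbol j}}
\def\br{{\boldsymbol r}}
\def\eps{{\varepsilon}}
\def\La{{\Lambda}}
\def\al{{\alpha}}
\def\ka{{\kappa}}

\begin{document}

\title[Graded cohomology of symmetric groups]{The Khovanov-Lauda grading on
the cohomology of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brundan-Kleshchev grading on the group algebra of $S_n$ induces a second
grading on its mod $p$ cohomology ring. We compute this grading for all $n$ and
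$p$ in terms of Dickson invariants. It follows that the support varieties of all
simple modules and all Specht modules are stable under an explicit
two-dimensional torus. We also determine exactly which varieties are supports of
graded modules, and show that Foulkes modules cannot always be graded.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BK}, Brundan and Kleshchev identified cyclotomic Hecke algebras with
quotients of the algebras of Khovanov, Lauda and Rouquier \cite{KL,R2}. One
outcome is a $\Z$-grading on the group algebra of the symmetric group $S_n$ in
characteristic $p$. This grading has since been used to study Specht modules
\cite{BKW,HM}, decomposition numbers \cite{BK2} and self-extensions \cite{BSW}.
Its meaning for $S_n$ as a finite group has remained obscure, because
permutations are not homogeneous and the graded presentation gives no direct
access to $p$-subgroups.

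Let $F$ be an algebraically closed field of characteristic $p>0$. The trivial
$FS_n$-module is graded, so the ring $H^*(S_n):=\Ext^*_{FS_n}(F,F)$ acquires a
second grading, which we call {\em weight}. Our main result computes the weights
by restriction to elementary abelian subgroups. From it we deduce a symmetry of
the restrictions of simple modules to these subgroups, whose statement does not
involve gradings at all.

We need some notation to state the results. Put $\ka:=1$ if $p=2$ and $\ka:=2$ if
$p$ is odd. Let $E_r\cong(\Z/p)^r$ be the regular elementary abelian subgroup of
$S_{p^r}$. Then
$$
H^*(E_r)=\begin{cases}
F[z_1,\dots,z_r]&\text{if $p=2$},\\
F[z_1,\dots,z_r]\otimes\bigwedge(dz_1,\dots,dz_r)&\text{if $p$ is odd},
\end{cases}
$$
where $z_j$ has degree $\ka$, and $dz_j$ is the class of degree one with Bockstein
$z_j$. The {\em Dickson invariants} $c_{r,a}$ are defined by
\begin{equation}\label{dickson}
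f_r(X):=\prod_{v\in\FF_pz_1+\cdots+\FF_pz_r}(X-v)
=X^{p^r}+\sum_{a=0}^{r-1}c_{r,a}X^{p^a}.
\end{equation}
Thus $c_{r,a}$ has cohomological degree $\ka(p^r-p^a)$. For odd $p$ we also have
the differentials $dc_{r,a}:=\sum_j(\partial c_{r,a}/\partial z_j)\,dz_j$.

Let $D_r:=H^*(E_r)^{GL_r(\FF_p)}$, so $D_0=F$. For $r\geq1$, once $c_{r,0}$ is
inverted, $D_r$ is freely generated as a graded-commutative algebra by the
$c_{r,a}$ and, for odd $p$, the $dc_{r,a}$. We grade $D_r$ by declaring that
\begin{equation}\label{wts}
\wt(c_{r,a}):=\ka p^r,\qquad
\wt(dc_{r,a}):=\begin{cases}
2p^r&\text{if $a<r-1$},\\
2p^r-2p^{r-1}&\text{if $a=r-1$};
\end{cases}
\end{equation}
see $\S$\ref{sinv} for details. For $\br=(r_1,\dots,r_m)$ with $r_j\geq0$ and
$p^{r_1}+\cdots+p^{r_m}=n$, set
$$
E_\br:=E_{r_1}\times\cdots\times E_{r_m}\leq S_n,\qquad
D_\br:=D_{r_1}\otimes\cdots\otimes D_{r_m}.
$$
Restriction from $S_n$ to $E_\br$ takes values in $D_\br$, and these restriction
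maps are jointly injective.

\vspace{2mm}
\noindent
{\bf Main Theorem.} {\em For every prime $p$ and every $n$, a class in $H^*(S_n)$
is homogeneous of weight $w$ if and only if its restriction to each $E_\br$ is
homogeneous of weight $w$ for the grading on $D_\br$ given by (\ref{wts}).}
\vspace{2mm}

The grading on $FS_n$ takes negative values in general. Nevertheless the weights
are positive and lie in a narrow range.

\vspace{2mm}
\noindent
{\bf Corollary 1.} {\em For $m>0$, every weight $w$ occurring in $H^m(S_n)$
satisfies $m<w\leq pm/(p-1)$. Restriction to Young subgroups and transfer from
them preserve weights.}
\vspace{2mm}

Let $V_n$ be the maximal ideal spectrum of $H^\ev(S_n)$. Each finite dimensional
$FS_n$-module $M$ has a support variety $V(M)\subseteq V_n$, which is a closed
cone. The weight grading gives another action of $F^\times$ on $V_n$, the {\em
weight action}. Dickson invariants of the same rank have equal weights and
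different degrees. So for $n\geq p^2$ the weight action and the homotheties
generate a two-dimensional torus.

\vspace{2mm}
\noindent
{\bf Corollary 2.} {\em A closed cone in $V_n$ is the support variety of a
gradable module if and only if it is stable under the weight action.}
\vspace{2mm}

This can be made elementary using Carlson's rank varieties \cite{C}. Let
$g_{j,1},\dots,g_{j,r_j}$ generate the $j$th factor of $E_\br$. For
$\al=(\al_1,\dots,\al_m)\neq0$ with $\al_j\in F^{r_j}$, the unit
$u_\al:=1+\sum_{j,k}\al_{j,k}(g_{j,k}-1)$ has order $p$.

\vspace{2mm}
\noindent
{\bf Corollary 3.} {\em Let $M$ be a simple $FS_n$-module, a Specht module, or any
other gradable module. Suppose that $\al,\al'\neq0$ and $t\in F^\times$ satisfy
$$
c_{r_j,a}(\al_j')=t^{p^{r_j}}c_{r_j,a}(\al_j)\qquad\text{for all $j$ and $a$}.
$$
Then $M$ is free over $\langle u_\al\rangle$ if and only if it is free over
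$\langle u_{\al'}\rangle$.}
\vspace{2mm}

For instance, a simple module restricted to $E_2$ has one of just five rank
varieties (Theorem~\ref{five}). Corollary 3 is also an obstruction to
gradability. We use it to show that, for every $p$, there is a Young permutation
module whose $p$th symmetric power cannot be graded (Theorem~\ref{foulkes}).
Hence the symmetric tensor structure on $FS_n$-modules does not lift to graded
modules in general.

The ring $H^*(S_n)$ itself is well understood \cite{M,AM,GSS}, and we rely on that
theory. Support varieties are known for Young modules \cite{HN}, and rank
varieties have been computed for particular Specht modules and simple modules;
see e.g. \cite{L,LW,W}. Corollary 3 applies to all of these modules at once.
However, it is only a constraint: we do not determine the variety of a general
simple module, and we obtain no new decomposition numbers. The view of a grading
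on a block as a one-parameter group of automorphisms is taken from Rouquier
\cite{R1}. For groups with cyclic Sylow subgroups, internal gradings and Massey
powers were used together by Benson and Greenlees \cite{BG}. As far as we know,
the weights on $H^*(S_n)$ have not previously been computed for general $n$.

The proof starts from the observation that, in a suitable normalization, the left
ideals generated by the elements $s_k-1$ are homogeneous. In $\S$3 we use this to
handle Young subgroups and to grade the Coxeter complex. That gives the weights of
the Dickson invariants and settles the case $p=2$. The exterior classes for odd
$p$ are treated in $\S$4, using Kraines' description of a Steenrod operation as a
Massey power. Background is collected in $\S$2, an example is worked out in $\S$5,
and support varieties are the subject of $\S$6.

\section{Preliminaries}

\subsection{Weights}\label{swt}
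Let $B$ be a finite dimensional $\Z$-graded algebra. All modules are finite
dimensional left modules. Simple $B$-modules are gradable, and so are direct
summands of gradable modules \cite{GG}. For graded modules $M$ and $N$, the space
$\Ext^m_B(M,N)$ is graded. Our convention is that an exact sequence
$$
0\to N\langle w\rangle\to X_m\to\cdots\to X_1\to M\to0
$$
of graded modules and maps of degree zero represents a class of {\em weight} $w$.
Here $N\langle w\rangle$ is $N$ with its degrees raised by $w$.

Suppose that $B$ has a graded augmentation $B\to F$. Then
$H^*(B):=\Ext^*_B(F,F)$ is the cohomology of the bar complex
$C^m(B):=\Hom_F(B^{\otimes m},F)$, a differential graded algebra under the cup
product. For $t\in F^\times$, the automorphism $b\mapsto t^{\deg b}b$ of $B$
induces an automorphism $\tau_t$ of $C^*(B)$. It multiplies a class of weight $w$
by $t^w$. Graded homomorphisms of augmented algebras and the K\"unneth isomorphism
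preserve weights. Inner automorphisms of $B$ act trivially on $H^*(B)$.

\subsection{Khovanov-Lauda generators}\label{skl}
Let $I:=\Z/p\Z\subset F$. The degenerate affine Hecke algebra $H_n$ is generated
by $FS_n$, with basic transpositions $s_k$, and commuting elements $x_1,\dots,x_n$
such that
$$
s_kx_{k+1}=x_ks_k+1,\qquad s_kx_l=x_ls_k\quad(l\neq k,k+1).
$$
Writing $x:=x_k-x_{k+1}$, we have $s_kx=-xs_k-2$, hence
\begin{equation}\label{ids}
(s_k-1)(1-x)=(1+x)(s_k+1),\qquad(s_k+1)(1+x)=(1-x)(s_k-1).
\end{equation}
For a non-zero dominant weight $\La=\sum_iN_i\La_i$, let $H_n^\La$ be the quotient
of $H_n$ by the ideal generated by $\prod_i(x_1-i)^{N_i}$. It is free as a right
$FS_n$-module \cite[$\S$3.1]{BK}. Also $H_n^{\La_0}=FS_n$, with $x_k$ the $k$th
Jucys-Murphy element.

For $\bi\in I^n$, let $e(\bi)\in H_n^\La$ be the idempotent which projects every
module onto the simultaneous generalized eigenspace of $x_1,\dots,x_n$ for
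$i_1,\dots,i_n$. The elements $y_k:=\sum_\bi(x_k-i_k)e(\bi)$ commute and are
nilpotent, so we can evaluate power series at them. Set $\eps_{i,j}:=1$ if
$i=j+1$ and $\eps_{i,j}:=0$ otherwise. Define units of $F[[u,v]]$ by
\begin{align*}
P_{i,i}&:=1,&Q_{i,i}&:=1-u+v,\\
P_{i,j}&:=(i-j+u-v)^{-1},&Q_{i,j}&:=(1-P_{i,j})/(u-v)^{\eps_{i,j}}\qquad(i\neq j).
\end{align*}
For $i\neq j$ we have $P_{j,i}(v,u)=-P_{i,j}(u,v)$, so
\begin{equation}\label{qq}
Q_{i,j}(u,v)\,Q_{j,i}(v,u)=
\frac{1-P_{i,j}(u,v)^2}{(u-v)^{\eps_{i,j}}(v-u)^{\eps_{j,i}}}.
\end{equation}
Write $P_k(\bi):=P_{i_k,i_{k+1}}(y_k,y_{k+1})$, and define $Q_k(\bi)$ and
$\eps_k(\bi)$ similarly. Let
$$
\varphi_k:=\sum_\bi(s_k+P_k(\bi))e(\bi),\qquad
\psi_k:=\sum_\bi\varphi_kQ_k(\bi)^{-1}e(\bi).
$$
By (\ref{qq}), the $Q_k(\bi)$ are an admissible choice of the series $q_k(\bi)$ of
\cite[$\S$3.3]{BK}. So, by \cite[Main Theorem and Corollary 1]{BK}, the elements
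$e(\bi),y_k,\psi_k$ generate $H_n^\La$, and this algebra is graded with
$\deg e(\bi)=0$, $\deg y_k=2$ and
$$
\deg\psi_ke(\bi)=\begin{cases}
-2&\text{if $i_k=i_{k+1}$},\\
\eps_k(\bi)+\eps_k(s_k\bi)&\text{if $i_k\neq i_{k+1}$}.
\end{cases}
$$
Of the relations we need only the following. For $\theta=\varphi_k$ or $\psi_k$,
\begin{equation}\label{comm}
\theta e(\bi)=e(s_k\bi)\theta,\qquad f\theta e(\bi)=\theta\,({}^{s_k}\!f)\,e(\bi),
\end{equation}
where $f\in F[[y_1,\dots,y_n]]$, and in the second relation we assume that
$i_k\neq i_{k+1}$ or ${}^{s_k}\!f=f$.

Put $\bi^\pm:=\pm(0,1,\dots,n-1)$. The idempotents $e(\bi^+)$ and $e(\bi^-)$ act
as the identity on the $FS_n$-modules $F$ and $\sgn$, respectively, while all
$y_k$ and $\psi_k$ act as zero. We view both modules as graded in degree zero.

\begin{Lemma}\label{conj}
Given units $h_{i,j}\in F[[u,v]]$ for $i,j\in I$, let
$$
U:=\sum_\bi\prod_{l<m}h_{i_l,i_m}(y_l,y_m)\,e(\bi),\qquad
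h_k(\bi):=h_{i_k,i_{k+1}}(y_k,y_{k+1}).
$$
Then $U^{-1}\psi_kUe(\bi)=h_k(s_k\bi)^{-1}\psi_kh_k(\bi)e(\bi)$.
\end{Lemma}

\begin{proof}
Let $U_\bi$ be the product of the series $h_{i_l,i_m}(y_l,y_m)$ over the pairs
$l<m$ other than $(k,k+1)$. Then $U_{s_k\bi}={}^{s_k}U_\bi$, so these factors
cancel by (\ref{comm}).
\end{proof}

Suppose that $Q'_{i,j}$ is another family of units satisfying (\ref{qq}), with
$Q'_{i,i}=Q_{i,i}$. Order $I$ totally, and take $h_{i,j}:=Q_{i,j}/Q'_{i,j}$ for
$i<j$ and $h_{i,j}:=1$ otherwise. Lemma~\ref{conj} shows that the generators
defined from $Q'$ are $U^{-1}\psi_kU$. So the two gradings differ by an inner
automorphism. They give the same weights on $H^*(S_n)$ and the same gradable
modules.

\subsection{Dickson and M\`ui invariants}\label{sinv}
Fix $r\geq1$ and write $c_a$ for $c_{r,a}$. We use three classical facts; see
\cite{M} for the first two, \cite[$\S$3]{Q} for the third, and also \cite{AM}.
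\begin{enumerate}
\item[(I1)] If $p=2$ then $D_r=F[c_0,\dots,c_{r-1}]$. If $p$ is odd then $D_r$ is
a free module over the polynomial ring $F[c_0,\dots,c_{r-1}]$, with basis $1$ and
$$
m_S:=c_0^{1-|S|}\prod_{a\in S}dc_a\qquad(\varnothing\neq S\subseteq\{0,\dots,r-1\}).
$$
\item[(I2)] The classes $c_a$ and, for odd $p$, the classes $dc_a$ are
restrictions of classes in $H^*(S_{p^r},\FF_p)$.
\item[(I3)] The restriction map $H^*(S_n)\to\prod_\br H^*(E_\br)$ is injective.
\end{enumerate}
Up to sign, $c_a$ and $m_S$ are the invariants called $Q$ and $R$ in \cite{M}. For
(I3), note that an elementary abelian subgroup lies in the product of its
transitive constituents, which is conjugate to some $E_\br$.

By (I1), the rules (\ref{wts}) do define a grading on $D_r$. The element $m_S$ has
weight $2p^r-2p^{r-1}$ if $r-1\in S$, and weight $2p^r$ otherwise. Its
cohomological degree is
\begin{equation}\label{degm}
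2(p^r-1)-N_S,\qquad\text{where }N_S:=\sum_{a\in S}(2p^a-1).
\end{equation}

\begin{Lemma}\label{one}
Each of the classes $c_a$ and $dc_a$ spans the component of $D_r$ in its
cohomological degree.
\end{Lemma}

\begin{proof}
All of the generators $c_a$ and $m_S$ have degree greater than $\ka(p^r-1)/2$ and
at most $\ka(p^r-1)$. So a product of two or more of them has larger degree than
any generator, and it suffices to compare the generators. The $c_a$ have distinct
degrees, which finishes the case $p=2$.

For odd $p$, the degrees of $c_a$ and $dc_a$ fall short of $2(p^r-1)$ by $2p^a-2$
and $2p^a-1$. If $\max S\geq a$ then $N_S\geq2p^a-1$, with equality only for
$S=\{a\}$. If $\max S<a$ then $N_S<2(p^a-1)/(p-1)\leq2p^a-2$.
\end{proof}

\section{The polynomial classes}

\subsection{Homogeneous left ideals}
For $\bi\in I^n$, let
$$
\lambda(\bi):=\#\{(l,m)\mid l<m,\ i_l=i_m+1\}.
$$
Define a modified grading on $H_n^\La$ by
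$\deg'b:=\deg b+\lambda(\bi)-\lambda(\bj)$ for homogeneous
$b\in e(\bj)H_n^\La e(\bi)$. A module $M$ that is graded with respect to $\deg'$
becomes a graded module in the usual sense on setting
\begin{equation}\label{shift}
\deg v:=\deg'v+\lambda(\bi)\qquad(v\in e(\bi)M).
\end{equation}

The next lemma is a form of the known comparison between the polynomial
representations of Hecke algebras and of Khovanov-Lauda algebras \cite{R2,We}.
Graded permutation modules for Hecke algebras appear in \cite{A,SW}.

\begin{Lemma}\label{ideal}
Each left ideal $H_n^\La(s_k-1)$ is homogeneous for $\deg'$.
\end{Lemma}

\begin{proof}
This left ideal is generated by the elements $e(\bj)(s_k-1)$ for $\bj\in I^n$. We
show that each of them is a unit times a homogeneous element. If $j_k=j_{k+1}$
then $e(\bj)$ commutes with $s_k$, and the first identity in (\ref{ids}) gives
$$
e(\bj)(s_k-1)=(1+y_k-y_{k+1})\psi_ke(\bj).
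$$
If $j_k\neq j_{k+1}$, put $\bi:=s_k\bj$ and $\eps:=\eps_k(\bi)$. Then
${}^{s_k}Q_k(\bi)=(1+P_k(\bj))/(y_{k+1}-y_k)^\eps$, so by (\ref{comm})
\begin{align*}
e(\bj)(s_k-1)&=\varphi_ke(\bi)-(1+P_k(\bj))e(\bj)\\
&={}^{s_k}Q_k(\bi)\,\big(\psi_ke(\bi)-(y_{k+1}-y_k)^\eps e(\bj)\big).
\end{align*}
Since $\lambda(\bi)-\lambda(\bj)=\eps_k(\bi)-\eps_k(\bj)$, both terms in the
bracket have $\deg'$ equal to $2\eps$.
\end{proof}

\subsection{Young subgroups}
The inclusion $FS_l\otimes FS_m\to FS_{l+m}$ is not in general a graded map. To
see that it behaves like one on cohomology, we factor it through a cyclotomic
quotient of higher level.

Let $B:=H_m^\La$ with $\La=N\sum_{i\in I}\La_i$ for some $N\geq1$. Let
$\iota:FS_m\to B$ be the inclusion and $\pi:B\to FS_m$ the quotient by $x_1$, so
that $\pi\iota=\id$. The map $\pi$ sends Khovanov-Lauda generators to
Khovanov-Lauda generators, hence it is graded. We augment $B$ through $\pi$.

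\begin{Lemma}\label{retract}
The map $\iota^*:H^*(B)\to H^*(S_m)$ preserves weights.
\end{Lemma}

\begin{proof}
Let $Y:=B\otimes_{FS_m}F=B/\sum_kB(s_k-1)$. As $B$ is free over $FS_m$, Shapiro's
lemma identifies $\iota^*$ with the map $\Ext_B^*(F,F)\to\Ext^*_B(Y,F)$ induced by
the surjection $Y\to F$. By Lemma~\ref{ideal} and (\ref{shift}), $Y$ can be graded
so that this surjection is homogeneous. Therefore $\ker\iota^*$ is a graded
subspace.

Now $H^*(B)=\pi^*H^*(S_m)\oplus\ker\iota^*$. The map $\pi^*$ preserves weights, so
both summands are graded, and on the first of them $\iota^*$ is the inverse of
$\pi^*$.
\end{proof}

\begin{Theorem}\label{young}
Restriction $H^*(S_{l+m})\to H^*(S_l)\otimes H^*(S_m)$ preserves weights.
\end{Theorem}

\begin{proof}
Choose $N$ so that $(x_{l+1}^p-x_{l+1})^N=0$ in $FS_{l+m}$, and define $B$ as
above. There is a homomorphism
$$
B\to FS_{l+m},\qquad s_k\mapsto s_{l+k},\qquad x_k\mapsto x_{l+k}-l.
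$$
It sends $e(\bi)$ to $\sum_{\bj\in I^l}e(j_1,\dots,j_l,i_1+l,\dots,i_m+l)$ and
$y_k$ to $y_{l+k}$. It sends $\psi_k$ to $\psi_{l+k}$, because $P_{i,j}$ and
$Q_{i,j}$ depend only on $i-j$. So it is graded. It respects the augmentations, as
$x_{l+1}$ acts on the trivial module by $l$. Its image commutes with $FS_l$, and
the inclusion of $FS_l$ is graded too.

We obtain a graded homomorphism of augmented algebras
$\mu:FS_l\otimes B\to FS_{l+m}$. The inclusion of the Young subalgebra is
$\mu\circ(\id\otimes\iota)$, so the theorem follows from Lemma~\ref{retract}.
\end{proof}

\subsection{The Euler class}
Let $\sigma$ be the automorphism $g\mapsto\sgn(g)g$ of $FS_n$.

\begin{Lemma}\label{sign}
The automorphism $\sigma$ differs from a graded automorphism by an inner
automorphism.
\end{Lemma}

\begin{proof}
We have $\sigma(x_k)=-x_k$, so $\sigma(e(\bi))=e(-\bi)$ and $\sigma(y_k)=-y_k$. We
claim that
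\begin{equation}\label{sig}
\sigma(\psi_k)e(\bi)=-Q_k(s_k\bi)^{-1}\varphi_ke(\bi).
\end{equation}
If $i_k=i_{k+1}$, the left hand side is $(1-s_k)(1+y_k-y_{k+1})^{-1}e(\bi)$, and
the claim follows from the second identity in (\ref{ids}). If $i_k\neq i_{k+1}$,
then negating the $y$'s takes $P_k(-\bi)$ to $-P_k(\bi)$, and takes $Q_k(-\bi)$ to
$$
(1+P_k(\bi))/(y_{k+1}-y_k)^{\eps_k(s_k\bi)}={}^{s_k}Q_k(s_k\bi).
$$
So the left hand side is $-\varphi_k({}^{s_k}Q_k(s_k\bi))^{-1}e(\bi)$, and the
claim follows from (\ref{comm}).

Apply Lemma~\ref{conj} with $h_{i,j}:=Q_{i,j}$. Then (\ref{sig}) says that
$\sigma(\psi_k)=-U^{-1}\psi_kU$. Thus $b\mapsto U\sigma(b)U^{-1}$ sends
$e(\bi),y_k,\psi_k$ to $e(-\bi),-y_k,-\psi_k$, and is graded.
\end{proof}

For $T\subseteq\{1,\dots,n-1\}$, let $M_T:=FS_n/\sum_{k\in T}FS_n(s_k-1)$. This is
the permutation module on the cosets of a Young subgroup. The Coxeter complex
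triangulates the unit sphere $S^{n-2}$ of the real reflection representation of
$S_n$, so its chains form an exact sequence
\begin{equation}\label{cox}
0\to F\omega\to FS_n\to\bigoplus_{|T|=1}M_T\to\cdots\to
\bigoplus_{|T|=n-2}M_T\to F\to0.
\end{equation}
Here $\omega:=\sum_g\sgn(g)g$, and the boundary maps are signed sums of the
natural projections. The class $\eta\in\Ext^{n-1}_{FS_n}(F,\sgn)$ of (\ref{cox})
is, up to sign, the Euler class of the reflection representation. Its cup power
$\eta^\ka$ lies in $H^{\ka(n-1)}(S_n)$.

\begin{Theorem}\label{euler}
If $p$ divides $n$, then $\eta^\ka$ is homogeneous of weight $\ka n$.
\end{Theorem}

\begin{proof}
Write $n=pb$. We first find the degree of $\omega$; compare \cite{HM}. By Jucys'
identity,
$$
\omega=e(\bi^-)\omega=e(\bi^-)\prod_{k=1}^n(1-x_k)=\prod_{k=1}^n(k-y_k)\,e(\bi^-).
$$
The factors with $p\nmid k$ are invertible, and they act on $\omega$ by non-zero
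scalars. Hence $\omega$ is a scalar multiple of $y_py_{2p}\cdots y_{bp}e(\bi^-)$,
and $\deg'\omega=2b$.

By Lemma~\ref{ideal}, (\ref{cox}) is an exact sequence of $\deg'$-graded modules
and maps of degree zero. After the regrading (\ref{shift}), its right hand end
lies in degree $\lambda(\bi^+)$ and its left hand end in degree
$2b+\lambda(\bi^-)$. Now $\lambda(\bi^\pm)$ counts the pairs $l<m$ with
$m-l\equiv\mp1\pmod p$. So
$$
\lambda(\bi^-)-\lambda(\bi^+)=\sum_{k=0}^{b-1}\big((n-1-kp)-(n-p+1-kp)\big)=(p-2)b.
$$
Therefore $\eta$ has weight $2b+(p-2)b=n$. This proves the theorem for $p=2$.

For odd $p$, twist the graded sequence (\ref{cox}) by the graded automorphism of
Lemma~\ref{sign}. The result represents a class of weight $n$ in
$\Ext^{n-1}_{FS_n}(\sgn,F)$, which is a non-zero scalar multiple of
$\eta\otimes\sgn$. The Yoneda product of $\eta\otimes\sgn$ and $\eta$ is
$\pm\eta^2$, so $\eta^2$ has weight $2n$.
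\end{proof}

\subsection{Proof of the Main Theorem in characteristic two}\label{stwo}
The prime $p$ is still arbitrary until the last paragraph of this subsection. By
Theorem~\ref{young} and (I3), the Main Theorem follows from the statements
\begin{itemize}
\item[$(*_r)$] the restriction $\rho:H^*(S_{p^r})\to D_r$ preserves weights
\end{itemize}
for $r\geq0$. Since $(*_0)$ is trivial, we fix $r\geq1$, put $n:=p^r$, and assume
$(*_{r-1})$.

An intransitive subgroup of $S_n$ fixes a point of the sphere, so $\eta$ restricts
to zero on it. On $E_r$, the complexified reflection representation is the sum of
all the non-trivial characters, so $\rho(\eta^\ka)=\pm c_0$. As $c_0$ is not a
zero divisor, (I3) shows that $\ker\rho$ is the annihilator of $\eta^\ka$. By
Theorem~\ref{euler}, it is a graded ideal. So the image $R\subseteq D_r$ of $\rho$
inherits a weight grading from $H^*(S_n)$. We must show that this {\em inherited
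grading} agrees with (\ref{wts}).

By (I2) and Lemma~\ref{one}, the classes $c_a$ and $dc_a$ lie in $R$ and are
homogeneous for the inherited grading. It is enough to check that they have the
weights (\ref{wts}). Indeed, suppose that this is so, and let $\zeta\in R$ have
inherited weight $w$. By (I1), $c_0^N\zeta$ is a polynomial in the $c_a$ and $dc_a$
for large $N$. It therefore has weight $w+N\ka p^r$ for both gradings. Cancelling
$c_0^N$, we see that $\zeta$ has weight $w$ for (\ref{wts}).

\begin{Lemma}\label{cwt}
Each $c_a$ has inherited weight $\ka p^r$.
\end{Lemma}

\begin{proof}
For $a=0$ this is Theorem~\ref{euler}. Let $a\geq1$, and choose
$\zeta\in H^*(S_n)$ homogeneous of some weight $w$ with $\rho(\zeta)=c_a$. A
subgroup $K$ of index $p$ in $E_r$ has $p$ regular orbits, so it is conjugate to
the diagonal subgroup of $(E_{r-1})^p$. The polynomial $f_r(X)$ restricts on $K$
to $f_{r-1}(X)^p$. Hence $\zeta$ restricts on this diagonal subgroup to
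$c_{r-1,a-1}^p\neq0$, which has weight $\ka p^r$ in $D_{r-1}$.

On the other hand, Theorem~\ref{young} and $(*_{r-1})$ show that the restriction
of $\zeta$ to $(E_{r-1})^p$ has weight $w$ in $D_{r-1}^{\otimes p}$. Restriction
to the diagonal is the multiplication map $D_{r-1}^{\otimes p}\to D_{r-1}$, which
preserves weights. So $w=\ka p^r$.
\end{proof}

When $p=2$ there are no classes $dc_a$. So Lemma~\ref{cwt} proves $(*_r)$, and
with it the Main Theorem, in this case.

\section{The exterior classes}

In this section $p$ is odd, except in $\S$\ref{scor}.

\subsection{Massey powers}
Let $(C,\partial)$ be a differential graded algebra and let $\xi\in H^{2m+1}(C)$.
A {\em defining system} for $\xi$ consists of cochains $b_k\in C^{2mk+1}$ for
$1\leq k<p$, such that $b_1$ is a cocycle representing $\xi$ and
$$
\partial b_k=\sum_{l=1}^{k-1}b_lb_{k-l}.
$$
Its {\em value} is the class of the cocycle $\sum_{l=1}^{p-1}b_lb_{p-l}$. Defining
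systems and their values are carried along by homomorphisms of differential graded
algebras. Replacing $b_k$ by $t^kb_k$ gives a defining system for $t\xi$, and
multiplies the value by $t^p$.

Kraines \cite[Theorem 14]{Kr} proved that, in the mod $p$ cochain algebra of a
space, every class $\xi$ of degree $2m+1$ has a defining system with value
$\pm\beta\mathcal P^m\xi$. Here $\beta$ is the Bockstein and $\mathcal P^m$ is the
Steenrod power. This applies to the bar complex of $\FF_pG$ for a finite group
$G$, which is the simplicial cochain algebra of $BG$. We also need uniqueness of
the value over the field $F$, but only for elementary abelian groups.

\begin{Lemma}\label{massey}
In $C^*(FE_r)$, any two defining systems for the same class have the same value.
\end{Lemma}

\begin{proof}
Let $g_1,\dots,g_r$ generate $E_r$. Grade the truncated polynomial algebra $FE_r$
by putting each $g_j-1$ in degree one, and call the resulting weight the {\em
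length}. Then $dz_j$ has length $1$ and $z_j$ has length $p$. So for every
monomial in $H^*(E_r)$, the integer
$$
p\cdot(\text{degree})-2\cdot(\text{length})
$$
is divisible by $p-2$. By Kadeishvili's theorem (see \cite{Ke}), $H^*(E_r)$ has a
minimal $A_\infty$-structure $(\mu_k)_{k\geq2}$ preserving length, with an
$A_\infty$-morphism $(\gamma_k)_{k\geq1}$ from $C^*(FE_r)$ to $H^*(E_r)$ that
induces the identity on cohomology. The operation $\mu_k$ changes the above
integer by $p(2-k)$. As $p$ and $p-2$ are coprime, $\mu_k=0$ for $2<k<p$.

We use the sign conventions of the bar construction, in which elements of odd
degree contribute no signs. The remaining signs below are universal. For a power
series $b$ in a variable $T$, with coefficients of odd degree and no constant
term, write $\mu(b):=\sum_k\mu_k(b,\dots,b)$ and
$\gamma(b):=\sum_k\gamma_k(b,\dots,b)$. The defining identities of an
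$A_\infty$-morphism give
\begin{equation}\label{mc}
\mu(\gamma(b))=\sum\gamma_k(b,\dots,b,\mu(b),b,\dots,b),
\end{equation}
summed over $k$ and over the position of $\mu(b)$.

Given a defining system for $\xi$, take $b:=\pm\sum_kb_kT^k$, with the sign chosen
so that $\mu(b)\equiv\pm vT^p\pmod{T^{p+1}}$, where $v$ is the cocycle giving the
value. The right hand side of (\ref{mc}) is then $\pm[v]T^p$ modulo $T^{p+1}$. The
series $\gamma(b)=\pm\xi T+\cdots$ has coefficients of odd degree, so its square
is zero. Hence the left hand side is $\pm\mu_p(\xi,\dots,\xi)T^p$ modulo
$T^{p+1}$. Thus $[v]$ depends only on $\xi$.
\end{proof}

\subsection{A Steenrod operation}
The class $dc_a$ has degree $2m+1$, where $m=p^r-p^a-1$. Put
$\theta_a:=\beta\mathcal P^m(dc_a)$.

\begin{Lemma}\label{steen}
We have $\theta_{r-1}=c_0^{p-1}$, and $\theta_a=c_0^{p-1}c_{a+1}$ for $a<r-1$.
\end{Lemma}

\begin{proof}
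Let $c_{a;j}:=\partial c_a/\partial z_j$, which has degree $2m$. The Cartan
formula and instability give $\mathcal P^m(c_{a;j}\,dz_j)=c_{a;j}^p\,dz_j$. So
$\theta_a=\sum_jc_{a;j}^pz_j$. Differentiating the identity $f_r(z_k)=0$ with
respect to $z_j$ gives
$$
\delta_{j,k}c_0+\sum_{a=0}^{r-1}c_{a;j}z_k^{p^a}=0.
$$
Raise this to the $p$th power, multiply by $z_j$ and sum over $j$. We find that
the additive polynomial $c_0^pX+\sum_a\theta_aX^{p^{a+1}}$ vanishes at each $z_k$,
hence at all $p^r$ roots of $f_r(X)$. It therefore equals $\theta_{r-1}f_r(X)$.
Now compare coefficients.
\end{proof}

\subsection{Proof of the Main Theorem in odd characteristic}
Return to the induction in $\S$\ref{stwo}. It remains to find the inherited weight
$w$ of $dc_a$. By (I2), $dc_a=\rho(\xi)$ for some $\xi\in H^{2m+1}(S_n,\FF_p)$.
Kraines' theorem provides a defining system $(b_k)$ for $\xi$ in $C^*(FS_n)$,
whose value $\nu$ satisfies $\rho(\nu)=\pm\theta_a$.

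Let $t\in F^\times$. Since $\tau_t$ is an automorphism of $C^*(FS_n)$, the
cochains $\tau_t(b_k)$ form a defining system for $\tau_t(\xi)$ with value
$\tau_t(\nu)$. The cochains $t^{wk}b_k$ form a defining system for $t^w\xi$ with
value $t^{pw}\nu$. On restriction to $E_r$, both become defining systems for
$t^wdc_a$. By Lemma~\ref{massey},
$$
\rho(\tau_t(\nu))=t^{pw}\rho(\nu).
$$
So $\theta_a$ has inherited weight $pw$. By Lemmas~\ref{cwt} and~\ref{steen}, this
weight is $(p-1)\cdot2p^r$ if $a=r-1$, and $p\cdot2p^r$ otherwise. Dividing by $p$
gives the values in (\ref{wts}). This proves $(*_r)$ and completes the proof of
the Main Theorem.

\subsection{Proof of Corollary 1}\label{scor}
The inequalities say that $0<w-m\leq w/p$. This condition is preserved by taking
products, so it suffices to check it on the generators of each $D_r$. For $c_a$ we
have $w-m=\ka p^a$ and $w=\ka p^r$, as required.

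Now let $p$ be odd and consider $m_S$. Put $S':=S\setminus\{r-1\}$. By
(\ref{degm}), $w-m$ equals $1+N_{S'}$ if $r-1\in S$, and $2+N_{S'}$ otherwise. If
$r=1$ then $w-m=1$. If $r\geq2$ then $N_{S'}\leq p^{r-1}-2$. In all cases
$0<w-m\leq p^{r-1}\leq w/p$.

The assertion about restriction is Theorem~\ref{young}. For the transfer from
$S_l\times S_{n-l}$, apply the double coset formula, recalling that transfers to
an elementary abelian group from its proper subgroups vanish. The restriction to
$E_\br$ of the transfer of $\zeta$ is then a sum over the $E_\br$-stable subsets
of size $l$. Each term is the restriction of $\zeta$ to some
$E_{\br'}\times E_{\br''}$, followed by a permutation of tensor factors. These
maps preserve weights by the Main Theorem.

\section{Example: the mod two Hopf ring}

Let $p=2$. Giusti, Salvatore and Sinha \cite{GSS} showed that
$\bigoplus_nH^*(S_n)$ is generated, under the cup product and the transfer
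product, by the units together with classes
$$
\gamma_{l,m}\in H^{m(2^l-1)}(S_{m2^l})\qquad(l,m\geq1).
$$
Restriction to Young subgroups is given on these classes by the coproduct formula
$\Delta\gamma_{l,m}=\sum_{i+j=m}\gamma_{l,i}\otimes\gamma_{l,j}$.

It follows that $\gamma_{l,m}$ restricts to zero on $E_\br$ unless every $r_j$ is
at least $l$. In that case, Lemma~\ref{one} shows that it restricts to a multiple
of $\bigotimes_jc_{r_j,r_j-l}$. This element has weight $\sum_j2^{r_j}$, so the
Main Theorem gives
$$
\wt(\gamma_{l,m})=m2^l.
$$
In words, the weight of a generator is the number of letters on which it lives.
Both products add weights, so every Hopf monomial in the generators is
homogeneous, and its weight can be read off directly.

For example, $H^*(S_4)=F[v_1,v_2,v_3]/(v_1v_3)$, where $v_1$ is the transfer
product of $\gamma_{1,1}$ with the unit of $H^*(S_2)$, $v_2=\gamma_{1,2}$ and
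$v_3=\gamma_{2,1}$. These classes have degrees $1,2,3$ and weights $2,4,4$. The
variety $V_4$ is a union of two planes. On the plane $v_3=0$ the weight action is
by homotheties. On the plane $v_1=0$, the weight action and the homotheties
together have a dense orbit.

\section{Support varieties}

The prime $p$ is arbitrary again. We refer to \cite[Chapter 5]{Be} for the basic
properties of support varieties. The definition of $V(M)$ uses the tensor product,
which need not respect the grading, so we pass through Hochschild cohomology.

\begin{Theorem}\label{supp}
If $M$ is gradable, then $V(M)$ is stable under the weight action. Conversely,
every closed cone stable under the weight action is $V(M)$ for some gradable $M$.
\end{Theorem}

\begin{proof}
Let $B$ be the principal block of $FS_n$, and let $\mathcal H:=HH^\ev(B)$. This is
a commutative algebra with a weight grading. For a $B$-module $M$, tensoring over
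$B$ gives a homomorphism $\chi_M:\mathcal H\to\Ext_B^*(M,M)$, which preserves
weights if $M$ is graded. There is a canonical homomorphism
$h:H^\ev(S_n)\to\mathcal H$ with $\chi_M(h(\zeta))=\zeta\otimes\id_M$. In
particular $\chi_Fh=\id$. For the principal block of any finite group, $h$ induces
a bijection of maximal ideal spectra \cite{PW}; see also \cite{Li}. Consequently
$\ker\chi_F$ consists of nilpotent elements.

Let $M$ be a graded $B$-module, and let $\mathfrak a$ be the radical of
$\ker\chi_M$. This is a graded ideal containing $\ker\chi_F$. The ideal of $V(M)$
is $h^{-1}(\mathfrak a)$. It equals $\chi_F(\mathfrak a)$, because
$\theta-h\chi_F(\theta)\in\ker\chi_F$ for all $\theta\in\mathcal H$. So it is
graded, and $V(M)$ is stable.

For a general graded module we use induction on $n$. Block idempotents have degree
zero, so we may assume that $M$ lies in a non-principal block. The $p$-core of
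this block is non-empty, so it has a defect group inside $S_{n-1}$. Thus $M$ is
relatively $S_{n-1}$-projective, and $V(M)$ is the image under $V_{n-1}\to V_n$ of
the support variety of its restriction. That restriction is graded, and
$V_{n-1}\to V_n$ commutes with the weight actions. This proves the first
assertion.

Conversely, a stable closed cone is the zero set of finitely many non-nilpotent
classes $\zeta$ of positive even degree, each homogeneous for the weight grading.
All but one of the weight components of $h(\zeta)$ lie in $\ker\chi_F$. So after
replacing $\zeta$ by $\zeta^{p^N}$ for large $N$, we may assume that $h(\zeta)$ is
homogeneous. If $M$ is a graded $B$-module, then $\zeta\otimes\id_M$ is now
represented by a homogeneous map $\Omega^mM\to M$, where $m$ is the degree of
$\zeta$. Add a graded projective cover of $M$ to make this map surjective, and let
$M'$ be the kernel. Then $M'$ is gradable. Up to projective summands it is
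$L_\zeta\otimes M$, where $L_\zeta$ is Carlson's module, so
$V(M')=V(M)\cap\{\zeta=0\}$. Start with $M=F$ and apply this to each $\zeta$ in
turn.
\end{proof}

This proves Corollary 2. To deduce Corollary 3, let $\Aff_\br$ be the affine space
whose coordinates are the Dickson invariants $c_{r_j,a}$ of the factors of
$E_\br$. Evaluating them gives a finite surjection $c:\prod_jF^{r_j}\to\Aff_\br$.
Degree and weight together make $(F^\times)^2$ act on $\Aff_\br$. After a change
of parameters, the transformations so obtained are
\begin{equation}\label{torus}
c_{r_j,a}\longmapsto s^{p^a}t^{p^{r_j}}c_{r_j,a}\qquad(s,t\in F^\times).
\end{equation}
By the Main Theorem, the map $\Aff_\br\to V_n$ given by restriction respects both
degree and weight.

The {\em rank variety} of $M$ on $E_\br$ consists of $0$ and those $\al$ for which
$M$ is not free over $\langle u_\al\rangle$. By the theorems of Avrunin and Scott
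\cite{AS}, it is the inverse image of $V(M)$, up to a Frobenius twist when $p$ is
odd. The Frobenius map commutes with $c$ and permutes the transformations
(\ref{torus}). So if $V(M)$ is stable under the weight action, the rank variety
has the form $c^{-1}(Z)$, for a closed subset $Z=Z_\br(M)$ of $\Aff_\br$ that is
stable under (\ref{torus}). Simple modules are gradable, and so are Specht modules
by \cite{BKW}. This proves Corollary 3.

\begin{Theorem}\label{five}
Let $n\geq p^2$, and let $M$ be a gradable $FS_n$-module. The projectivized rank
variety of $M$ on $E_2\leq S_{p^2}\leq S_n$ is one of
$$
\varnothing,\quad\PP^1(\FF_p),\quad\PP^1(\FF_{p^2})\setminus\PP^1(\FF_p),\quad
\PP^1(\FF_{p^2}),\quad\PP^1(F).
$$
\end{Theorem}

\begin{proof}
The transformations (\ref{torus}) scale $c_{2,0}$ and $c_{2,1}$ independently. So
$Z$ is the origin, a coordinate axis, the union of the two axes, or the whole
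plane. By (\ref{dickson}), $c_{2,0}$ vanishes at a non-zero point of $F^2$ exactly
when its coordinates are linearly dependent over $\FF_p$. Likewise $c_{2,1}$
vanishes there exactly when their $\FF_p$-span is an $\FF_{p^2}$-line.
\end{proof}

The third case does occur for simple modules. When $p=2$, the module $D^{(3,2)}$
restricts to $A_5\cong SL_2(\FF_4)$ as the sum of the natural module and its
Frobenius twist. Its variety on $E_2$ is therefore
$\PP^1(\FF_4)\setminus\PP^1(\FF_2)$.

The same idea reduces the number of subalgebras needed to test projectivity. For
$h\geq1$ with $p^h\leq n$, put $m:=\lfloor n/p^h\rfloor$ and fix a basis
$\epsilon=(\epsilon_1,\dots,\epsilon_h)$ of $\FF_{p^h}$ over $\FF_p$. Let
$\Gamma_h$ be the subalgebra of the group algebra of $(E_h)^m\leq S_n$ generated
by the $m$ elements $\sum_k\epsilon_k(g_{j,k}-1)$, one for each factor. It is a
truncated polynomial algebra.

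\begin{Theorem}
Let $M$ be a gradable $FS_n$-module, or a tensor product of gradable modules. Then
$M$ is projective if and only if it is free over each $\Gamma_h$.
\end{Theorem}

\begin{proof}
The algebra $FS_n$ is free over $\Gamma_h$, which gives one implication. Suppose
that $M$ is not projective. The support of a tensor product is the intersection of
the supports, so $V(M)$ is stable under the weight action. Choose $\br$ and a
non-zero point of $Z_\br(M)$, and let $h$ be the least value of $r_j-a$ among its
non-zero coordinates $c_{r_j,a}$. Apply (\ref{torus}) with $s=t^{-p^h}$ and let
$t\to0$. The limit is a non-zero point of $Z_\br(M)$, all of whose non-zero
coordinates have $r_j-a=h$.

Let $\al$ lie over this point. By (\ref{dickson}), the $\FF_p$-span of the
coordinates of each $\al_j$ is zero or an $\FF_{p^h}$-line. In the second case,
$\al_j$ becomes a multiple of $(\epsilon,0,\dots,0)$ after a change of generators
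of $E_{r_j}$. It then belongs to a subgroup of rank $h$, which is conjugate to the
diagonal subgroup in a product of $p^{r_j-h}$ copies of $E_h$. So the rank variety
of $M$ on $(E_h)^m$ contains a non-zero point $(a_1\epsilon,\dots,a_m\epsilon)$.
Hence $M$ is not free over $\Gamma_h$.
\end{proof}

Finally, we use the weight action to show that certain modules cannot be graded.

\begin{Theorem}\label{foulkes}
Let $n=p(p+1)$. The Foulkes module $M:=\Ind_{S_{p+1}\wr S_p}^{S_n}F$ is not
gradable. The permutation module $Y$ on subsets of size $p+1$ is gradable, but its
$p$th symmetric power is not.
\end{Theorem}

\begin{proof}
Take $\br=(2,1)$, with $E_2=\langle g_1,g_2\rangle$ and $E_1=\langle g_3\rangle$.
The module $M$ has a basis of set partitions into $p$ parts of size $p+1$. So its
rank variety is the union of the subspaces of $F^3$ belonging to the stabilizers
in $E_\br$ of these partitions.

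The whole group $E_\br$ stabilizes no such partition. Indeed, if $g_3$ stabilizes
one, then it fixes each part, since otherwise it would move every letter. So the
$p$ letters moved by $g_3$ lie in a single part. If $E_2$ also stabilized the
partition, it would fix this part, and hence its one remaining letter. That is
impossible, as $E_2$ moves every letter fixed by $g_3$. On the other hand,
$K:=\langle g_1g_3,g_2\rangle$ does stabilize a partition. Its parts are the
$K$-translates of the union of a non-trivial $\langle g_2\rangle$-orbit and a
letter moved by $g_3$.

Thus the rank variety is a proper subset of $F^3$ containing the plane on which
the first and third coordinates agree. By (\ref{dickson}), the image of this plane
in $\Aff_\br$ is the irreducible surface
$$
(-c_{1,0})^{p+1}-c_{2,1}c_{1,0}+c_{2,0}=0.
$$
If $M$ were gradable, this surface would be an irreducible component of
$Z_\br(M)$. It would then be stable under the connected group (\ref{torus}), so
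its equation would be homogeneous for the weight grading. But the first two terms
have weight $\ka(p^2+p)$ and the third has weight $\ka p^2$. So $M$ is not
gradable.

The module $Y$ is gradable by Lemma~\ref{ideal}. Its $p$th symmetric power is the
permutation module on multisets of $p$ subsets, and the set partitions form one
orbit of these. So this symmetric power has $M$ as a direct summand, and is not
gradable either.
\end{proof}

In particular, for this $n$, graded $FS_n$-modules carry no symmetric monoidal
structure for which forgetting the grading is a symmetric monoidal functor. If
they did, symmetric powers would be cokernels of graded maps, and so would be
gradable.

Theorem~\ref{supp} leaves open which stable cone belongs to a given simple module.
Even on $E_2$, it would be interesting to have a rule that decides between the
five cases of Theorem~\ref{five} from the labelling partition.

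\end{document}
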